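# A short proof of the classification of the homological invariants of Cameron–Walker graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hibi, Kanno, Kimura, Matsuda and Van Tuyl determined all tuples (depth, regularity, dimension, degree of the $h$-polynomial) that arise from edge ideals of Cameron–Walker graphs on $n$ vertices. We give a short proof that starts from the definition of these graphs. One filtration, whose factors are complete intersections, computes all four invariants, and one construction realizes every tuple. No earlier result about Cameron–Walker graphs is used.

## 1. Introduction

Let $G$ be a finite simple graph on $n$ vertices and $K$ any field. Let $R$ be the polynomial ring over $K$ whose variables are the vertices of $G$. The edge ideal $I(G)$ is generated by the products $xy$ of adjacent vertices. Put $S=R/I(G)$. The $h$-polynomial of $S$ is defined by writing the Hilbert series as $H_S(t)=h_S(t)/(1-t)^{\dim S}$.

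A matching is *induced* if no edge of $G$ joins two of its edges. A connected graph is a *Cameron–Walker graph* if some maximum matching is induced and the graph is neither a star nor a star triangle (a union of triangles glued at one common vertex). We count a single vertex as a star. Let $\mathrm{CW}(n)$ be the set of tuples
$$(\operatorname{depth}S,\ \operatorname{reg}S,\ \dim S,\ \deg h_S)$$
arising from Cameron–Walker graphs on $n$ vertices.

**Theorem** (Hibi–Kanno–Kimura–Matsuda–Van Tuyl [8, Theorem 4.4]). *For $n\ge5$, the set $\mathrm{CW}(n)$ consists exactly of the following integer tuples:*

1. *$(2,2,n-2,n-2)$, $(2,2,n-3,n-3)$ and, for odd $n$, $\left(2,\frac{n-1}2,\frac{n-1}2,\frac{n-1}2\right)$;*
2. *$(a,d,d,d)$ with $3\le a\le d\le\lfloor\frac{n-1}2\rfloor$ and $n<a+2d$;*
3. *$(a,a,d,d)$ with $3\le a<d\le n-a$ and $n\le 2a+d-1$;*
4. *$(a,r,d,d)$ with $3\le a<r<d<n-r$ and $n+2\le a+r+d$.*

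### Previous work

The only complete proof I know is the original one. It rests on four earlier papers:

- Hibi, Higashitani, Kimura and O'Keefe [7] showed that Cameron–Walker graphs are vertex decomposable, hence sequentially Cohen–Macaulay. They deduced that $\operatorname{depth}S$ is the least size of a maximal independent set.
- Hibi, Kimura, Matsuda and Tsuchiya [9] proved $\deg h_S=\dim S$, bounded the depth, and classified the Cameron–Walker graphs of depth two.
- Hibi, Kimura, Matsuda and Van Tuyl [10] classified the pairs $(\operatorname{reg}S,\deg h_S)$. They also showed that $n-\operatorname{reg}S-\deg h_S$ counts the vertices carrying pendant triangles.
- Hibi, Matsuda and Van Tuyl [11] proved $\operatorname{reg}S+\deg h_S\le n$ for all graphs.

To these results [8] adds a depth formula and further inequalities. It then realizes the tuples by eight families of graphs.

Faridi and Madduwe Hewalage [6] later used the theorem as an input for counting lattice points. Tan [15], building on [1], reproved the single ingredient $\deg h_S=\dim S$ using the independence polynomial.

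### What is new

The theorem is known, as are Lemma 1 and, in other notation, the formulas of Proposition 2. The contribution is the proof, which is simpler in three ways.

- One filtration gives all four invariants. It replaces vertex decomposability, sequential Cohen–Macaulayness, and the separate arguments for the upper bound on regularity and for $\deg h_S$.
- All restrictions on the tuples follow in a few lines from the resulting formulas. Depth two is not a special case, and the classifications in [9, 10] are not needed.
- One construction, with one optional deletion of edges, replaces the eight families. Its depth is verified by exhibiting a single independent set.

### Tools

We use only the following general facts. The first three are textbook material [2, 5].

**(F1)** Suppose a finitely generated graded $R$-module has a finite graded filtration with nonzero factors $Q_j$. Its Hilbert series is $\sum_j H_{Q_j}$ and its dimension is $\max_j\dim Q_j$. Its depth is at least $\min_j\operatorname{depth}Q_j$, and its regularity is at most $\max_j\operatorname{reg}Q_j$.

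**(F2)** Let $Q$ be the quotient of $R$ by a regular sequence consisting of some variables and $q$ quadrics. By the Koszul resolution, $\operatorname{depth}Q=\dim Q$, $\operatorname{reg}Q=q$, and $H_Q=(1+t)^q/(1-t)^{\dim Q}$.

**(F3)** For any graph and any maximal independent set $F$, we have $\operatorname{depth}S\le|F|$. Indeed, the variables outside $F$ generate a minimal prime $\mathfrak p$ of $I(G)$, and $\operatorname{depth}S\le\dim R/\mathfrak p$.

**(F4)** For any graph with an induced matching of $k$ edges, $\operatorname{reg}S\ge k$ [13, Lemma 2.2]. Indeed, graded Betti numbers do not increase on passing to an induced subgraph, and $k$ disjoint edges have $\beta_{k,2k}=1$.

## 2. The shape of the graphs

The following is the structure theorem of Cameron and Walker [3], as corrected in [7]; see also [12]. We include a proof, based on the observation of Kobler and Rotics [14] that each matching edge contains a leaf or lies in a triangle.

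To *attach a triangle* at $w$ means to add two new vertices, adjacent to each other and to $w$. The edge between the new vertices is the *base* of the triangle.

**Lemma 1.** *The Cameron–Walker graphs are exactly the graphs built as follows. Take a connected bipartite graph with nonempty sides $V$ and $W\sqcup Z$, where one of $W,Z$ may be empty. Attach one new leaf $v'$ at each $v\in V$ and $\tau_w\ge1$ triangles at each $w\in W$, subject to*
$$\rho:=|V|+\sum_{w\in W}\tau_w\ \ge\ 2 .$$

Vertices of $Z$ may themselves be leaves.

*Proof.* Let $G$ be Cameron–Walker, $M$ a maximum matching that is induced, and $U$ the set of unmatched vertices. Then $U$ is independent. It is nonempty because $G$ is connected and is not a single edge.

Let $xy\in M$. All other neighbours of $x$ and $y$ lie in $U$, and there is at least one. If $xu$ and $y\tilde u$ are edges with $u,\tilde u\in U$, then $u=\tilde u$, since otherwise replacing $xy$ by these two edges would enlarge $M$. So there are two possibilities.

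- Exactly one of $x,y$ is a leaf. We put the other one in $V$.
- The edge $xy$ is the base of a triangle attached at a vertex of $U$. We put that vertex in $W$.

Let $Z=U\setminus W$. Removing the matched leaves and the vertices of the bases leaves a connected bipartite graph with sides $V$ and $U$. If $V$ were empty, this graph would be one vertex, and $G$ would be a star triangle or a single vertex. So $V\neq\emptyset$. If $\rho$ were $1$, then $G$ would be a star.

Conversely, in a graph built as stated, the edges $vv'$ and the bases form an induced matching of size $\rho$. Any matching has at most $|V|$ edges meeting $V$. Its other edges lie in the triangles, at most one in each. So this induced matching is maximum. The graph is connected, has a leaf, and has two disjoint edges, so it is Cameron–Walker. ∎

## 3. One filtration computes the four invariants

Let $G$ be as in Lemma 1, and put $m=|V|$, $e=|W|$, $z=|Z|$. Then
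$$\rho=m+e+\sum_{w\in W}(\tau_w-1),\qquad n=2\rho+e+z. \tag{1}$$
For an independent set $A\subseteq V\cup W$, let $N(A)$ be its set of neighbours, and put
$$\delta(A)=m+e+\sum_{w\in W\setminus A}(\tau_w-1)+|Z\setminus N(A)|. \tag{2}$$

**Proposition 2.** *With $A$ ranging over the independent subsets of $V\cup W$,*
$$\operatorname{depth}S=\min_A\delta(A),\qquad \operatorname{reg}S=\rho,\qquad \dim S=\deg h_S=\rho+z .$$

The idea is to sort monomials by the part of their support in $V\cup W$. It is modelled on the familiar way of sorting the independent sets of a whiskered graph by their intersection with the original graph; compare [4].

*Proof.* **The filtration.** The monomials with independent support form a $K$-basis of $S$. The *trace* of such a monomial is the intersection of its support with $V\cup W$.

List the independent subsets of $V\cup W$ as $A_1,\dots,A_s=\emptyset$, in order of non-increasing size. Write $x_A$ for the product of the variables in $A$, and set $J_j=(x_{A_1},\dots,x_{A_j})S$. Thus
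$$0=J_0\subset J_1\subset\dots\subset J_s=S.$$
Proper supersets come earlier in the list, so $J_j$ is spanned by the basis monomials whose trace is one of $A_1,\dots,A_j$. For $A=A_j$, the factor $Q_A=J_j/J_{j-1}$ is therefore generated by $x_A$, and the monomials of trace exactly $A$ form a basis of it.

Let $G_A$ be obtained from $G$ by deleting $V\cup W\cup N(A)$. It is the disjoint union of

- $q=\sum_{w\in W\setminus A}\tau_w$ edges, namely the bases of the triangles at $W\setminus A$;
- $c=|V\setminus A|+|Z\setminus N(A)|$ isolated vertices, namely the $v'$ with $v\notin A$ and the vertices of $Z\setminus N(A)$.

Comparing with (2) gives $|A|+q+c=\delta(A)$.

For a monomial $\mu\in R$, the product $\mu x_A$ is nonzero in $Q_A$ exactly when $\mu$ uses only variables from $A$ and $G_A$ and is not divisible by an edge of $G_A$. So $Q_A$ is a polynomial ring in $|A|+2q+c$ variables modulo $q$ quadratic monomials with disjoint supports, with its generator placed in degree $|A|$. By (F2),
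$$\operatorname{depth}Q_A=\dim Q_A=\delta(A),\qquad \operatorname{reg}Q_A=|A|+q,\qquad H_{Q_A}=\frac{t^{|A|}(1+t)^q}{(1-t)^{|A|+q+c}} .$$
We now apply (F1) to each invariant.

**Dimension.** By (1) and (2), $\dim S=\max_A\delta(A)=\delta(\emptyset)=\rho+z$.

**Regularity.** Since every $\tau_w\ge1$, we have $|A|+q\le\rho$, so $\operatorname{reg}S\le\rho$. The edges $vv'$ and the bases form an induced matching of size $\rho$, so (F4) gives equality.

**Depth.** We have $\operatorname{depth}S\ge\min_A\delta(A)$. Conversely, given $A$, add to it the isolated vertices of $G_A$ and one end of each edge of $G_A$. This gives an independent set $F$ of size $\delta(A)$. No vertex of $N(A)$ or $G_A$ can be added to $F$. Each vertex of $(V\cup W)\setminus A$ also has a neighbour in $F$, namely its leaf or a vertex of one of its triangles. So $F$ is maximal, and (F3) gives $\operatorname{depth}S\le\delta(A)$.

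**The $h$-polynomial.** As $t\to\infty$, the rational function $H_{Q_A}$ tends to $0$ if $c>0$, and to $\pm1$ if $c=0$. Since $N(V)\supseteq W\cup Z$, we have $c=0$ exactly when $A=V$. Hence $H_S=\sum_AH_{Q_A}$ tends to $\pm1$. Its numerator and denominator therefore have equal degree, that is, $\deg h_S=\dim S$. ∎

## 4. Proof of the theorem

### Restating the list

Put $e=n-r-d$; this will turn out to be $|W|$. The tuples listed in the theorem are exactly the integer tuples $(a,r,d,d)$ satisfying

- **(C1)** $2\le a\le r\le d$ and $0\le e\le a-1$;
- **(C2)** if $e=0$, then $a=r<d$;
- **(C3)** if $e=a-1$, then $a=r$ or $r=d$.

Indeed, given $2\le a\le r\le d$, these conditions read as follows.

| Case | Range of $e$ | In terms of $n$ |
|---|---|---|
| $r=d$ | $1\le e\le a-1$ | $2d<n<a+2d$ |
| $a=r<d$ | $0\le e\le a-1$ | $a+d\le n\le 2a+d-1$ |
| $a<r<d$ | $1\le e\le a-2$ | $r+d<n\le a+r+d-2$ |

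For $a\ge3$, the rows are items 2, 3 and 4 of the theorem. For $a=2$, the first row gives $r=d=(n-1)/2$, the second gives $r=2<d$ with $d\in\{n-2,n-3\}$, and the third is empty. This is item 1. (For $n=5$, the tuple $(2,2,n-3,n-3)$ comes from the first row.)

### Necessity

Let $G$ be as in Lemma 1, and let $a,r,d$ be the depth, regularity and dimension of $S$. Proposition 2 and (1) give
$$r=\rho,\qquad \deg h_S=d=r+z,\qquad |W|=n-r-d=e.$$
By (2), $\delta(A)\ge m+e$ for all $A$, and $\delta(V)=r$. Hence
$$m+e\le a\le r\le d. \tag{3}$$

If $e=0$, then $r=m$, so $a=r\ge2$. Also $Z\ne\emptyset$, so $r<d$. This proves (C2). If $e\ge1$, then $a\ge m+e\ge2$. So $a\ge2$ in both cases, and (C1) follows from (3) and $m\ge1$.

If $e=a-1$, then (3) forces $m=1$, and the single vertex of $V$ is adjacent to all of $W$. A set $A$ with $\delta(A)=a$ is therefore either $V$ or a subset of $W$. In the first case $a=r$. In the second, $A$ has no neighbour in $Z$, so $a=\delta(A)\ge 1+e+z=a+z$. Then $z=0$ and $r=d$. This proves (C3).

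### Sufficiency

Let $a,r,d$ and $e=n-r-d$ satisfy (C1)–(C3). Take disjoint sets $V,W,Z$ and integers $\tau_w\ge1$ for $w\in W$ with
$$|V|=a-e,\qquad |W|=e,\qquad |Z|=d-r,\qquad \sum_{w\in W}(\tau_w-1)=r-a .$$
By (C1), these numbers are nonnegative and $V\neq\emptyset$. If $W=\emptyset$, then (C2) gives $r-a=0$ and $Z\neq\emptyset$. So the choice is possible, and $W\cup Z\ne\emptyset$.

Form the complete bipartite graph with sides $V$ and $W\cup Z$. If $a<r<d$, choose $v_0\in V$ and delete the edges from $v_0$ to $W$. The graph stays connected, because in that case $Z\ne\emptyset$ and, by (C3), $|V|\ge2$.

Attach leaves and triangles as in Lemma 1. By (1), $\rho=r\ge2$, so we obtain a Cameron–Walker graph on $2r+e+(d-r)=n$ vertices. By Proposition 2, $\operatorname{reg}S=r$ and $\dim S=\deg h_S=d$. Formula (2) becomes
$$\delta(A)=a+\sum_{w\in W\setminus A}(\tau_w-1)+|Z\setminus N(A)| .$$
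The last two terms are nonnegative, and both vanish for the independent set
$$A=\begin{cases}V&\text{if }a=r,\\ W&\text{if }a<r=d,\\ W\cup\{v_0\}&\text{if }a<r<d.\end{cases}$$
Hence $\operatorname{depth}S=a$, and $(a,r,d,d)\in\mathrm{CW}(n)$. ∎
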